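\documentclass[11pt]{amsproc}
\usepackage[hmargin=3.2cm,vmargin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfvN}{\mathsf{vN}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
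\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[definition]{Question}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Ulam stability beyond nuclear C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\varepsilon$-$*$-homomorphism from a nuclear C*-algebra
into a von Neumann algebra lies within $C\varepsilon$ of a $*$-homomorphism,
where $C$ is an absolute constant. This rate is optimal. If the target is
injective, for instance $B(H)$, the same estimate holds for many nonnuclear
algebras, among them all $\cZ$-stable C*-algebras and all C*-algebras without
tracial states. We show that this property, required of all amplifications of
the target, characterizes injectivity. As an application, we obtain a rigidity
result for approximate isomorphisms of von Neumann algebras.
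\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ulam's stability problem asks whether a map that satisfies the identities of a
homomorphism up to a uniformly small error must be uniformly close to a
homomorphism. Kazhdan \cite{Kaz} gave a positive answer for unitary
representations of amenable groups, and Johnson \cite{Joh} gave one for linear
maps from amenable Banach algebras into dual algebras. The version for
C*-algebras studied here assumes neither linearity nor continuity. It arose in
work on the rigidity of coronas (\cite{Fa}, \cite{MV}). We write $A_1$ for the
unit ball of $A$ and put
$\|\varphi-\psi\|=\sup_{a\in A_1}\|\varphi(a)-\psi(a)\|$.

\begin{definition}\label{D.eps}
A map $\varphi\colon A\to B$ between C*-algebras is an
\emph{$\varepsilon$-$*$-homomorphism} if $\varphi(A_1)\subseteq B_1$ and, for
$a,b\in A_1$ and $|\lambda|\le1$, each of
\[
\varphi(a+b)-\varphi(a)-\varphi(b),\quad \varphi(ab)-\varphi(a)\varphi(b),\quad
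\varphi(a^*)-\varphi(a)^*,\quad \varphi(\lambda a)-\lambda\varphi(a)
\]
has norm at most $\varepsilon$.
\end{definition}

\begin{definition}
A class $\sfC$ of C*-algebras is \emph{Ulam stable} with respect to a class
$\sfD$ if some function $f$ with $\lim_{\varepsilon\to0}f(\varepsilon)=0$ has
the following property. Whenever $A\in\sfC$, $B\in\sfD$, and
$\varphi\colon A\to B$ is an $\varepsilon$-$*$-homomorphism, some
$*$-homomorphism $\psi\colon A\to B$ satisfies
$\|\varphi-\psi\|\le f(\varepsilon)$. If one can take
$f(\varepsilon)=C\varepsilon$, we say \emph{linearly Ulam stable}. The class of
von Neumann algebras is denoted $\sfvN$.
\end{definition}

The earlier results closest to ours are these.

\begin{theorem}\label{T.known}
\leavevmode
\begin{enumerate}
\item \textup{(McKenney--Vignati \cite{MV})} Finite-dimensional C*-algebras are
Ulam stable with respect to all C*-algebras, and AF algebras are Ulam stable
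with respect to $\sfvN$.
\item \textup{(Alekseev--Farah--Thom \cite{AFT})} Stably finite
Elliott-classifiable unital C*-algebras are Ulam stable with respect to
$\sfvN$. For separable $H$, the algebra $B(H)$ is Ulam stable with respect to
itself.
\item \textup{(Roydor \cite{Roy})} The class of nuclear C*-algebras is Ulam
stable with respect to $\sfvN$, and no nonnuclear C*-algebra is. \qed
\end{enumerate}
\end{theorem}

Roydor's theorem identifies the domains that are stable for all von Neumann
targets at once. It leaves two matters open. One is the size of the correction.
The bound in \cite{Roy} is $\eta+K\sqrt{\varepsilon+3\eta}$, where
$\eta=\eta(\varepsilon)$ is derived from a modulus in \cite{AFT}. The other is
the role of the target. The unstable maps in \cite{Roy} take values in
noninjective algebras, and they are close to $*$-representations on the
underlying Hilbert space.

Our first result settles the rate. It is proved as Corollary~\ref{C.nuclear}.

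\begin{thm}\label{T.1}
The class of nuclear C*-algebras is linearly Ulam stable with respect to
$\sfvN$.
\end{thm}

No better order is possible. If $\pi$ is a nonzero $*$-homomorphism and
$\varepsilon\le1/2$, then $(1-\varepsilon)\pi$ is an
$\varepsilon$-$*$-homomorphism. Its distance from every $*$-homomorphism is at
least $\varepsilon$, since $*$-homomorphisms have norm $0$ or $1$.

Our main result concerns injective targets, for which nuclearity is not needed.

\begin{definition}\label{D.Gamma}
A von Neumann algebra $N$ of type $\mathrm{II}_1$ has \emph{property $\Gamma$}
if for every $n$ there is a net of $n$-tuples $(p_1^\lambda,\dots,p_n^\lambda)$
of equivalent projections with sum $1$ such that
$\sum_jp_j^\lambda xp_j^\lambda\to x$ weak* for all $x\in N$. Let $\sfG$ be the
class of C*-algebras $A$ such that the type $\mathrm{II}_1$ summand of $A^{**}$
is zero or has property $\Gamma$.
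\end{definition}

For factors this is the usual property $\Gamma$, by a theorem of Dixmier
\cite{Dix}. The following combines Theorem~\ref{T.main} and
Lemma~\ref{L.examples}.

\begin{thm}\label{T.2}
The class $\sfG$ is linearly Ulam stable with respect to injective von Neumann
algebras. It contains all C*-algebras without tracial states, all $\cZ$-stable
C*-algebras, and all $\mathrm{II}_1$ factors with property $\Gamma$.
\end{thm}

Thus the theorem applies to approximate representations, on any Hilbert space,
of $B(H)$, of the Calkin algebra, and of $A\otimes\cZ$ and $A\otimes K(\ell_2)$
for every C*-algebra $A$. For a countable group, stability of approximate
representations on Hilbert spaces is equivalent to amenability
(\cite{Kaz}, \cite{OAgroups}). The literal analogue for C*-algebras is
therefore false.

For a smaller class of targets nothing need be assumed of the domain. The next
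result is proved as Corollary~\ref{C.typeI}.

\begin{thm}\label{T.3}
The class of all C*-algebras is linearly Ulam stable with respect to finite von
Neumann algebras of type $\mathrm I$, and in particular with respect to
finite-dimensional C*-algebras.
\end{thm}

Injectivity is the right hypothesis in Theorem~\ref{T.2}. The following
counterpart of Roydor's characterization is proved in \S\ref{S.converse}.

\begin{thm}\label{T.4}
For a von Neumann algebra $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is injective.
\item $\sfG$ is linearly Ulam stable with respect to the algebras $M\vt B(K)$,
where $K$ ranges over Hilbert spaces.
\item Each unital C*-algebra without tracial states is Ulam stable with respect
to each of the algebras $M\vt B(K)$.
\end{enumerate}
If $M$ is properly infinite and has separable predual, then $M\vt B(K)$ may be
replaced by $M$.
\end{thm}

Together with the strong Kadison--Kastler theorem of \cite{OAKK},
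Theorem~\ref{T.2} gives the following, proved as Corollary~\ref{C.iso}.

\begin{coro}
For every $\delta>0$ there is $\varepsilon>0$ such that every
$\varepsilon$-isomorphism from a properly infinite von Neumann algebra to a von
Neumann algebra is within $\delta$ of a $*$-isomorphism.
\end{coro}

One would like Theorem~\ref{T.2} to hold for all C*-algebras. We neither prove
nor refute this. The only case left is that of $\mathrm{II}_1$ summands without
property~$\Gamma$; see \S\ref{S.open}.

The proofs start from Roydor's inequality for convex combinations
(Lemma~\ref{L.Roydor}). We use it to extend an approximate homomorphism to the
bidual and, at every matrix level, to produce positive functionals. A
separation argument turns these functionals into one completely positive map.
Correcting such a map inside its Stinespring dilation is an idea of Christensen
\cite{Chr1}. The rate is linear because the error in that step is of second
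order. Our use of proper infiniteness and property $\Gamma$ to reach higher
matrix levels follows work on the similarity problem (\cite{Chr2},
\cite{Chr3}, \cite{Pis}). The counterexample behind Theorem~\ref{T.4} is
Roydor's construction, which builds on \cite{OAnear}, with the roles of domain
and target exchanged.

\medskip
The general lemmas are collected in \S\ref{S.general}. Injective domains are
treated in \S\ref{S.domains}, injective targets in \S\ref{S.targets}, and
noninjective targets in \S\ref{S.converse}. The applications are in
\S\ref{S.rigidity}.

\section{General results}\label{S.general}

The main result of this section, Lemma~\ref{L.bidual}, replaces the domain by
its bidual.

Fix $\varepsilon>0$. We write $O(\varepsilon)$ for a quantity bounded by an
absolute multiple of $\varepsilon$, and $x\approx y$ if
$\|x-y\|=O(\varepsilon)$. The zero map is within distance $1$ of every
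$\varepsilon$-$*$-homomorphism, so we may assume that $\varepsilon$ is smaller
than any given absolute constant.

An \emph{approximate homomorphism} is a map $\varphi\colon A_1\to B_1$ for which
the four errors in Definition~\ref{D.eps} are $O(\varepsilon)$, the first being
considered only when $a+b\in A_1$. We still write $\varphi\colon A\to B$, and we
call $\varphi$ \emph{unital} if $\varphi(1)\approx1$. Homogeneity gives
$\|\varphi(c)\|\le\|c\|+O(\varepsilon)$. Taking $c=(a-b)/2$ we get
\begin{equation}\label{eq.cont}
\|\varphi(a)-\varphi(b)\|\le\|a-b\|+O(\varepsilon)\qquad(a,b\in A_1).
\end{equation}

We use the following standard facts.
\begin{itemize}
\item[(F1)] A C*-algebra is nuclear if and only if its bidual is injective. Type
I von Neumann algebras are injective. Injectivity passes to commutants,
corners, amplifications and images under normal $*$-homomorphisms. Injective
algebras are semidiscrete and approximately finite-dimensional (\cite{BO},
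\cite{Con}, \cite{Ell}).
\item[(F2)] If $\cP\subseteq B(K)$ is injective and $T\in B(K)$, then the weak*
closed convex hull of $\{uTu^*:u\in U(\cP)\}$ meets $\cP'$. This is Schwartz's
property P.
\item[(F3)] If $\cP\subseteq B(K)$ is a von Neumann algebra and $T\in B(K)$,
then $\dist(T,\cP')$ is half the completely bounded norm of the map
$x\mapsto[T,x]$ on $\cP$. This is a form of Arveson's distance formula (see
\cite{Chr2}).
\end{itemize}

\begin{lemma}[{\cite[Lemma 2.2]{Roy}}]\label{L.Roydor}
There is an absolute constant $\upsilon$ with the following property. Let $A$ be
a C*-algebra, $E$ a normed space, and $f\colon A_1\to E_1$ a map such that
$\|f(a+b)-f(a)-f(b)\|\le\varepsilon$ and $\|f(ta)-tf(a)\|\le\varepsilon$
whenever $a,b,a+b\in A_1$ and $t\in[-1,1]$. Then
$\|f(\sum t_ia_i)-\sum t_if(a_i)\|\le\upsilon\varepsilon$ for every convex
combination of elements of $A_1$. \qed
\end{lemma}

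\begin{lemma}\label{L.functional}
If $f$ is as in Lemma~\ref{L.Roydor} and $E=\mathbb R$, then some
$\omega\in A^*$ satisfies $f(a)\approx\re\omega(a)$ for all $a\in A_1$.
\end{lemma}

\begin{proof}
Let $\kappa=(\upsilon+1)\varepsilon$ and
\[
s(a)=\inf\Big\{\sum t_i(f(a_i)+\kappa):a=\sum t_ia_i,\ t_i\ge0,\ a_i\in A_1\Big\}.
\]
Since $|f(0)|\le\varepsilon$, Lemma~\ref{L.Roydor} gives $s(0)=0$. Hence $s$ is
finite and sublinear, and it dominates a real-linear functional $\ell$. We have
$\ell\le f+\kappa$ on $A_1$. Replacing $a$ by $-a$ gives
$\ell\ge f-\kappa-\varepsilon$. So $\ell$ is bounded, and it is the real part of
some $\omega\in A^*$.
\end{proof}

\begin{definition}
Let $N$ and $M$ be von Neumann algebras. A map $\varphi\colon N_1\to M_1$ is
\emph{approximately normal} if for every $\rho\in(M_*)_1$ there is
$\omega\in N_*$ such that $\re\rho(\varphi(x))\approx\re\omega(x)$ for all
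$x\in N_1$.
\end{definition}

This property passes to von Neumann subalgebras of $N$, and it implies:
\begin{equation}\label{eq.normal}
\text{if $x_\lambda\to x$ weak* in $N_1$, then every weak* cluster point of
$\varphi(x_\lambda)$ is $\approx\varphi(x)$.}
\end{equation}

\begin{lemma}\label{L.bidual}
Every approximate homomorphism $\varphi$ from a C*-algebra $A$ into a von
Neumann algebra $M$ extends to an approximately normal approximate homomorphism
$\tilde\varphi\colon A^{**}\to M$.
\end{lemma}

\begin{proof}
For $x\in(A^{**})_1$ choose a net $a_\lambda\to x$ in $A_1$, constant if
$x\in A$, such that $\varphi(a_\lambda)$ converges weak*. Let $\tilde\varphi(x)$
be the limit. For $\rho\in(M_*)_1$, Lemma~\ref{L.functional} gives
$\omega\in A^*$ with $\re\rho\circ\varphi\approx\re\omega$ on $A_1$. The same
estimate then holds for $\tilde\varphi$ on $(A^{**})_1$. So $\tilde\varphi$ is
approximately normal, and it is approximately additive because each $\omega$ is
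additive. The estimates for scalars and adjoints follow from \eqref{eq.normal}
applied to $\tilde\varphi$.

Let $b_\mu\to y$ be the net chosen for $y$. For fixed $\lambda$ we have
$\varphi(a_\lambda)\varphi(b_\mu)\approx\varphi(a_\lambda b_\mu)$ and
$a_\lambda b_\mu\to a_\lambda y$. Hence
$\varphi(a_\lambda)\tilde\varphi(y)\approx\tilde\varphi(a_\lambda y)$ by
\eqref{eq.normal}. Since $a_\lambda y\to xy$, a second application gives
$\tilde\varphi(x)\tilde\varphi(y)\approx\tilde\varphi(xy)$.
\end{proof}

\begin{lemma}\label{L.split}
Let $\varphi\colon N\to M$ be an approximately normal approximate homomorphism,
and let $z_1,z_2,z_3$ be central projections of $N$ with sum $1$. There are
orthogonal projections $e_i\in M$ such that $\varphi_i=e_i\varphi(\cdot)e_i$ is
a unital, approximately normal, approximate homomorphism from $z_iN$ into
$e_iMe_i$, and $\varphi(x)\approx\sum_i\varphi_i(z_ix)$ for $x\in N_1$.
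\end{lemma}

\begin{proof}
Up to $O(\varepsilon)$, the elements $\varphi(z_i)$ are self-adjoint, idempotent
and mutually orthogonal. Functional calculus gives orthogonal projections
$e_i\approx\varphi(z_i)$. For $x\in(z_iN)_1$ we have
$\varphi(x)\approx\varphi(z_i)\varphi(x)\varphi(z_i)\approx\varphi_i(x)$, and
all assertions follow.
\end{proof}

The next lemma is the source of the linear rate.

\begin{lemma}\label{L.quadratic}
Let $M\subseteq B(H)$ be a von Neumann algebra, $V\colon H\to K$ an isometry,
and $\sigma$ a unital representation of $M'$ on $K$ with $\sigma(y)V=Vy$ for
$y\in M'$. Let $\cP\subseteq\sigma(M')'$ be a von Neumann algebra. Suppose that
some $T$ commuting with $\cP$ and $\sigma(M')$ satisfies
$\|T-VV^*\|\le\eta\le1/4$. Then there is a normal unital $*$-homomorphism
$\psi\colon\cP\to M$ with $\|\psi(x)-V^*xV\|\le12\eta^2\|x\|$ for all $x\in\cP$.
\end{lemma}

\begin{proof}
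Let $Q$ be the spectral projection of $\re T$ for $(1/2,\infty)$. It commutes
with $\cP$ and $\sigma(M')$, and $\|Q-VV^*\|\le2\eta$. The operator $g=V^*QV$
lies in $M$, and $\|1-g\|=\|(1-Q)V\|^2\le4\eta^2$. Since $\|Q-VV^*\|<1$, the
isometry $W=QVg^{-1/2}$ has range $QK$. So $\psi(x)=W^*xW$ is a normal unital
$*$-homomorphism on $\cP$. Its values lie in $M$ because $\sigma(y)W=Wy$. Finally,
\[
V^*xV=g^{1/2}\psi(x)g^{1/2}+V^*(1-Q)x(1-Q)V,
\]
which gives the estimate.
\end{proof}

\begin{lemma}\label{L.Stinespring}
Let $\varphi\colon N\to M\subseteq B(H)$ be a unital, approximately normal,
approximate homomorphism. Suppose that $\varphi\approx\Phi$ for a completely
positive map $\Phi\colon N\to M$. Then there are an isometry $V\colon H\to K$
and commuting normal unital representations $\pi$ of $N$ and $\sigma$ of $M'$ on
$K$ such that $\sigma(y)V=Vy$ for $y\in M'$ and
\[
V^*\pi(x)V\approx\varphi(x),\qquad
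\|[VV^*,\pi(x)]\|=O(\sqrt\varepsilon)\qquad(x\in N_1).
\]
\end{lemma}

\begin{proof}
The normal and singular parts of $\Phi$ are completely positive maps into $M$.
For a normal state $\rho$, the functional $\rho\circ\Phi$ is within
$O(\varepsilon)$ of $N_*$, so its singular part has norm $O(\varepsilon)$. We
may therefore discard the singular part of $\Phi$. After conjugating by
$\Phi(1)^{-1/2}\approx1$, we may assume that $\Phi$ is normal and unital.

Let $\Phi=V^*\pi(\cdot)V$ be the minimal Stinespring dilation, and let $\sigma$
be the commutant lifting, given by $\sigma(y)\pi(x)V\xi=\pi(x)Vy\xi$. Both
representations are normal. For $x\in N_1$,
\[
\|(1-VV^*)\pi(x)V\|^2=\|\Phi(x^*x)-\Phi(x)^*\Phi(x)\|=O(\varepsilon).
\]
Applying this to $x$ and $x^*$ bounds the commutator.
\end{proof}

\section{Ulam stability for injective domains}\label{S.domains}

The main result of this section is Theorem~\ref{T.injective}. We first need a
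linear rate in the finite-dimensional theorem of \cite{MV}. As in that paper,
we pass through the unitary group.

\begin{proposition}\label{P.FD}
Let $\varphi$ be a unital approximate homomorphism from a finite-dimensional
C*-algebra $D$ into a von Neumann algebra $M\subseteq B(H)$. Then
$\varphi\approx\psi$ for a unital $*$-homomorphism $\psi\colon D\to M$.
\end{proposition}

\begin{proof}
Let $G=U(D)$, with Haar measure. By \eqref{eq.cont} and compactness, there is a
Borel map $\varphi_0\colon G\to U(M)$ with finitely many values such that
$\varphi_0\approx\varphi$ on $G$. On $K=L^2(G;H)$ put
\[
(V\xi)(g)=\varphi_0(g)\xi,\qquad(r(u)\zeta)(g)=\zeta(gu),\qquad
\sigma(y)=1\otimes y.
\]
Then $r(u)V\approx V\varphi_0(u)$. Hence $T=\int r(u)VV^*r(u)^*\,du$ satisfies
$T\approx VV^*$, and it commutes with $r(G)$ and $\sigma(M')$.
Lemma~\ref{L.quadratic} with $\cP=r(G)''$ gives a strongly continuous
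representation $\rho\colon G\to U(M)$ with $\rho\approx\varphi$ on $G$.

For a projection $q\in D$ we have
$\rho(e^{itq})\approx\varphi(1-q)+e^{it}\varphi(q)$. The Fourier coefficients of
the left side are projections. Those of index other than $0$ and $1$ have norm
$O(\varepsilon)$, so they vanish. For $q=1$ the coefficient of index $0$
vanishes as well.

By the Peter--Weyl theorem, $\rho$ is a direct sum of finite-dimensional
representations. Let $\theta$ be the complex-linear extension to $D$ of the
differential of one of them. It preserves adjoints and commutators, and by the
previous paragraph it is unital and maps projections to projections. It then
preserves orthogonality of projections, hence squares of self-adjoint elements,
hence the product $ab+ba$. So $\theta$ is a unital $*$-homomorphism. The direct
sum $\psi$ of these maps satisfies $\psi(e^{ih})=e^{i\psi(h)}=\rho(e^{ih})$ for
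self-adjoint $h$. Every contraction in $D$ is the mean of two unitaries.
Therefore $\psi(D)\subseteq M$ and $\psi\approx\varphi$.
\end{proof}

\begin{theorem}\label{T.injective}
Let $N$ be an injective von Neumann algebra and $M$ any von Neumann algebra. If
$\varphi\colon N\to M$ is a unital, approximately normal, approximate
homomorphism, then $\varphi\approx\psi$ for a unital $*$-homomorphism
$\psi\colon N\to M$.
\end{theorem}

\begin{proof}
There are finite-dimensional unital subalgebras $D_\lambda\subseteq N$ and
completely positive contractions $\theta_\lambda\colon N\to D_\lambda$ with
$\theta_\lambda(x)\to x$ weak* for all $x$. Indeed, by semidiscreteness the
identity is a pointwise weak* limit of compositions $N\to M_k\to N$ of unital
completely positive maps. The second map has the form
$y\mapsto b^*(y\otimes1_k)b$ for a contractive column $b$ over $N$. Since $N$ is
approximately finite-dimensional, $b$ is a strong limit of contractive columns
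over finite-dimensional subalgebras.

Proposition~\ref{P.FD} gives $*$-homomorphisms
$\psi_\lambda\colon D_\lambda\to M$ with $\psi_\lambda\approx\varphi$ on
$D_\lambda$. Let $\Phi$ be a pointwise weak* cluster point of the maps
$\psi_\lambda\circ\theta_\lambda$. It is completely positive, and
$\Phi\approx\varphi$ by \eqref{eq.normal}.

Take $V,\pi,\sigma$ from Lemma~\ref{L.Stinespring}. The algebra $\cP=\pi(N)$ is
injective. By (F2) there is $T\in\cP'$ in the weak* closed convex hull of the
operators $uVV^*u^*$, $u\in U(\cP)$. All these operators commute with
$\sigma(M')$ and are within $O(\sqrt\varepsilon)$ of $VV^*$, so the same is true
of $T$. Now apply Lemma~\ref{L.quadratic} with $\eta=O(\sqrt\varepsilon)$ and
compose with $\pi$.
\end{proof}

\begin{corollary}\label{C.nuclear}
Every approximate homomorphism from a nuclear C*-algebra $A$ into a von Neumann
algebra is within $O(\varepsilon)$ of a $*$-homomorphism.
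\end{corollary}

\begin{proof}
Extend the map to the injective algebra $A^{**}$ by Lemma~\ref{L.bidual}. Make
it unital by Lemma~\ref{L.split} with $z_1=1$, and apply
Theorem~\ref{T.injective}.
\end{proof}

\begin{corollary}\label{C.typeI}
Every approximate homomorphism from a C*-algebra $A$ into a finite von Neumann
algebra $M$ of type $\mathrm I$ is within $O(\varepsilon)$ of a
$*$-homomorphism.
\end{corollary}

\begin{proof}
Extend the map to $A^{**}$. Apply Lemma~\ref{L.split}, where $z_1A^{**}$ is the
finite type I summand and $z_2=1-z_1$. Theorem~\ref{T.injective} corrects
$\varphi_1$. Suppose that $e_2\ne0$. The algebra $z_2A^{**}$ contains a unital
copy of $M_k$ for every $k$. By Proposition~\ref{P.FD}, so does $e_2Me_2$. This
is impossible, because a nonzero finite type I algebra has a nonzero
finite-dimensional representation. Hence $\varphi_2=0$.
\end{proof}

\section{Ulam stability for injective targets}\label{S.targets}

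In this section we prove Theorem~\ref{T.2}. The main step is
Proposition~\ref{P.cp}, which replaces a nonlinear map by a completely positive
one.

\subsection{Packing matrices into the algebra}

One definition covers both the properly infinite case and the case of property
$\Gamma$.

\begin{definition}
An \emph{$n$-packing} in a von Neumann algebra $N$ consists of a unital
injective von Neumann subalgebra $\cD$, projections $p_1,\dots,p_m\in\cD$ with
sum $1$, and rows $v_j\in M_{1,n}(\cD)$ such that
\[
v_jv_j^*=1,\qquad v_j^*v_j=1_n\otimes p_j.
\]
Its \emph{expectation} is $E(x)=\sum_jp_jxp_j$. We call $N$ \emph{divisible} if
for every $n$ there is a net of $n$-packings whose expectations converge to the
identity pointwise weak*.
\end{definition}

A properly infinite algebra is divisible. Take $\cD\cong B(\ell_2)$, $m=1$, and
let $v_1$ be a row of $n$ isometries whose ranges sum to $1$. An algebra with
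property $\Gamma$ is also divisible. Extend the projections $p_j$ of
Definition~\ref{D.Gamma} to matrix units $e_{kl}$ with $e_{jj}=p_j$, let $\cD$
be their span, and take $v_j=(e_{1j},\dots,e_{nj})$.

Given a packing, the matrix $v\in M_{m,n}(\cD)$ with rows $v_j$ is unitary. The
entries of a matrix $X\in M_n(E(N))$ commute with every $p_j$, so
\begin{equation}\label{eq.pack}
vXv^*=\diag(v_1Xv_1^*,\dots,v_mXv_m^*).
\end{equation}
In particular each $X\mapsto v_jXv_j^*$ is a $*$-homomorphism from $M_n(E(N))$
into $N$.

The next estimate is essentially known (\cite{Chr2}, \cite{Chr3}, \cite{Pis}).

\begin{lemma}\label{L.commutator}
Let $\pi$ be a normal unital representation of a divisible algebra $N$ on $K$.
If $P\in B(K)$ and $\|[P,\pi(x)]\|\le\gamma$ for all $x\in N_1$, then
$\dist(P,\pi(N)')\le5\gamma/2$.
\end{lemma}

\begin{proof}
Fix an $n$-packing. By (F2) there is $P_0\in\pi(\cD)'$ with
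$\|P-P_0\|\le\gamma$. Then $\|[P_0,\pi(x)]\|\le3\gamma$ for $x\in N_1$. For a
contraction $X\in M_n(E(N))$, equation \eqref{eq.pack} gives
$\|[1_n\otimes P_0,\pi(X)]\|\le3\gamma$, and hence
$\|[1_n\otimes P,\pi(X)]\|\le5\gamma$. By divisibility and normality the last
bound holds for all contractions in $M_n(N)$. Now use (F3).
\end{proof}

Applying a nonlinear map entrywise gives errors that grow with the size of the
matrix. Packings provide a substitute with no such growth.

\begin{lemma}\label{L.amplify}
Let $\varphi\colon N\to B(H)$ be a unital, approximately normal, approximate
homomorphism. For every $n$-packing in $N$ there is an approximate homomorphism
$\varphi^{(n)}\colon M_n(E(N))\to M_n(B(H))$ such that
\begin{enumerate}
\item $\varphi^{(n)}(c)\approx c$ for every contraction $c\in M_n(\bbC)$;
\item $\varphi^{(n)}(\diag(x_1,\dots,x_n))\approx
\diag(\varphi(x_1),\dots,\varphi(x_n))$ for $x_k\in E(N)_1$.
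\end{enumerate}
The constants depend neither on $n$ nor on the packing.
\end{lemma}

\begin{proof}
By Theorem~\ref{T.injective} there is a unital $*$-homomorphism
$\pi\colon\cD\to B(H)$ with $\pi\approx\varphi$ on $\cD$. The operator
$\pi(v)\colon H^n\to H^m$ is unitary. Put
\[
\varphi^{(n)}(X)=\pi(v)^*
\diag\big(\varphi(v_1Xv_1^*),\dots,\varphi(v_mXv_m^*)\big)\,\pi(v).
\]
The norm of a diagonal operator is the maximum of the norms of its entries, so
$\varphi^{(n)}$ is an approximate homomorphism. If $c$ is scalar, then
$v_jcv_j^*\in\cD$, and \eqref{eq.pack} gives
$\varphi^{(n)}(c)\approx\pi(v)^*\pi(vcv^*)\pi(v)=c$.

Let $X=\diag(x_1,\dots,x_n)$. It commutes with every diagonal scalar unitary
$t$, so $t\varphi^{(n)}(X)t^*\approx\varphi^{(n)}(X)$ by (1). Averaging over $t$
shows that $\varphi^{(n)}(X)$ is within $O(\varepsilon)$ of its diagonal part.
With $v_j=(v_{j1},\dots,v_{jn})$, the $k$-th diagonal entry is
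\[
\sum_j\pi(v_{jk})^*\varphi(v_jXv_j^*)\pi(v_{jk}).
\]
We have $v_{jk}=v_{jk}p_j$ and $v_{jk}^*v_jXv_j^*v_{jk}=p_jx_kp_j$. So the
$j$-th term lies in the corner $\pi(p_j)B(H)\pi(p_j)$, and it is
$\approx\varphi(p_jx_kp_j)\approx\pi(p_j)\varphi(x_k)\pi(p_j)$. These corners
are orthogonal, so the errors do not add up, and the sum is
$\approx\sum_j\pi(p_j)\varphi(x_k)\pi(p_j)$.

Finally, $x_k$ commutes with each unitary $u=\sum_j\pm p_j$, so
$\pi(u)\varphi(x_k)\pi(u)\approx\varphi(x_k)$. Averaging over the signs gives
$\sum_j\pi(p_j)\varphi(x_k)\pi(p_j)\approx\varphi(x_k)$.
\end{proof}

\subsection{Completely positive approximation}

\begin{proposition}\label{P.cp}
Let $N$ be divisible and let $\varphi\colon N\to B(H)$ be a unital,
approximately normal, approximate homomorphism. Then $\varphi\approx\Phi$ for a
completely positive map $\Phi\colon N\to B(H)$.
\end{proposition}

\begin{proof}
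We first approximate $\varphi$ on average.

\begin{claim}
There is an absolute constant $C_1$ with the following property. Let
$x_1,\dots,x_n\in N_1$ be self-adjoint, and let $\xi=(\xi_1,\dots,\xi_n)$ be a
unit vector in $H^n=\bbC^n\otimes H$. Then some completely positive
$\Phi\colon N\to B(H)$ satisfies
\[
\Big|\sum_i\big\langle(\Phi(x_i)-\re\varphi(x_i))\xi_i,\xi_i\big\rangle\Big|
\le C_1\varepsilon.
\]
\end{claim}

\begin{proof}
By divisibility and approximate normality, we can choose an $n$-packing such
that
\[
\big|\re\big\langle(\varphi(E(x_i))-\varphi(x_i))\xi_i,\xi_i\big\rangle\big|
=O(\varepsilon)\|\xi_i\|^2\qquad(i\le n).
\]
Let $\varphi^{(n)}$ be as in Lemma~\ref{L.amplify}, and put
$f(X)=\re\langle\varphi^{(n)}(X)\xi,\xi\rangle$. Apply Lemma~\ref{L.functional}
to the C*-algebra $M_n(E(N))$. It gives a hermitian functional $\ell$ with
$\ell\approx f$ on self-adjoint contractions. For $0\le X\le1$ we have
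$f(X)\approx\|\varphi^{(n)}(X^{1/2})\xi\|^2\ge0$. So the negative part of $\ell$
has norm $O(\varepsilon)$, and the positive part $\ell_+$ also approximates $f$.
Let $\omega=\ell_+\circ(\mathrm{id}\otimes E)$, a positive functional on
$M_n(N)$.

Write $\xi=\sum_r\lambda_ra_r\otimes b_r$, where $\lambda_r>0$ and the families
$(a_r)$ in $\bbC^n$ and $(b_r)$ in $H$ are orthonormal. Let $a_{rs}$ and
$b_{rs}$ be the associated matrix units, and let $p=\sum_ra_{rr}$. Then
$p\xi=\xi$. Since $\omega$ is positive, the map
\[
\Phi(x)=\sum_{r,s}(\lambda_r\lambda_s)^{-1}\omega(a_{rs}\otimes x)\,b_{rs}
\]
is completely positive. It satisfies
$\langle(c\otimes\Phi(x))\xi,\xi\rangle=\omega(pcp\otimes x)$ for
$c\in M_n(\bbC)$ and $x\in N$. With $X=\diag(E(x_1),\dots,E(x_n))$, the two
parts of Lemma~\ref{L.amplify} give
\begin{align*}
\sum_i\langle\Phi(x_i)\xi_i,\xi_i\rangle
&=\ell_+(pXp)\approx f(pXp)
\approx\re\langle p\,\varphi^{(n)}(X)\,p\,\xi,\xi\rangle\\
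&\approx\sum_i\re\langle\varphi(E(x_i))\xi_i,\xi_i\rangle
\approx\sum_i\re\langle\varphi(x_i)\xi_i,\xi_i\rangle.\qedhere
\end{align*}
\end{proof}

Let $q\in B(H)$ be a nonzero finite-rank projection. Let $F=-F$ be a finite set
of self-adjoint contractions in $N$ that contains $1$. Put
$\delta=2C_1\varepsilon$. We show that some completely positive $\Phi$ satisfies
\begin{equation}\label{eq.sep}
q(\Phi(x)-\re\varphi(x))q\le\delta q\qquad(x\in F).
\end{equation}
Suppose not. As $\Phi$ ranges over all completely positive maps, the $F$-tuples
on the left form a convex subset of $B(qH)_{\mathrm{sa}}^F$. This set misses the
open convex set of tuples all of whose entries have spectrum in
$(-\infty,\delta)$. A separating functional is given by positive operators
$\rho_x$ on $qH$, which we normalize so that $\sum_x\Tr\rho_x=1$. Then
\[
\sum_{x\in F}\Tr\big(\rho_x(\Phi(x)-\re\varphi(x))\big)\ge\delta
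\]
for every completely positive $\Phi$. Writing each $\rho_x$ as a sum of positive
rank-one operators, we obtain a contradiction with the Claim.

Apply \eqref{eq.sep} to $x$ and to $-x$. The map $\Phi_{q,F}=q\Phi(\cdot)q$ then
satisfies $\Phi_{q,F}(x)\approx q\varphi(x)q$ for $x\in F$. In particular
$\|\Phi_{q,F}\|=\|\Phi_{q,F}(1)\|\le2$. As $q$ and $F$ increase, these maps have
a pointwise weak* cluster point. It is completely positive and approximates
$\varphi$ on all self-adjoint contractions, hence on $N_1$.
\end{proof}

\begin{theorem}\label{T.main}
If $A\in\sfG$ and $M$ is an injective von Neumann algebra, then every
approximate homomorphism from $A$ into $M$ is within $O(\varepsilon)$ of a
$*$-homomorphism from $A$ into $M$.
\end{theorem}

\begin{proof}
Extend the map to $A^{**}$ by Lemma~\ref{L.bidual}. Apply Lemma~\ref{L.split} to
the finite type~I, type $\mathrm{II}_1$ and properly infinite summands. The
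first is injective and is covered by Theorem~\ref{T.injective}. The other two
are divisible. Corners of $M$ are injective, so it remains to treat a unital,
approximately normal, approximate homomorphism
$\varphi\colon N\to M\subseteq B(H)$ with $N$ divisible.

Proposition~\ref{P.cp} gives a completely positive $\Phi\approx\varphi$.
Composing it with a conditional expectation of $B(H)$ onto $M$, we may assume
that it takes values in $M$. Let $V,\pi,\sigma$ be as in
Lemma~\ref{L.Stinespring}. By Lemma~\ref{L.commutator} there is $T_0\in\pi(N)'$
with $\|T_0-VV^*\|=O(\sqrt\varepsilon)$.

The algebra $\sigma(M')$ is injective. By (F2), some $T\in\sigma(M')'$ lies in
the weak* closed convex hull of the operators $uT_0u^*$, $u\in U(\sigma(M'))$.
These unitaries commute with $\pi(N)$ and with $VV^*$. Hence $T\in\pi(N)'$ and
$\|T-VV^*\|=O(\sqrt\varepsilon)$. Lemma~\ref{L.quadratic} with $\cP=\pi(N)$
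completes the proof.
\end{proof}

\begin{lemma}\label{L.examples}
The class $\sfG$ contains all C*-algebras without tracial states, all
$\mathrm{II}_1$ factors with property $\Gamma$, and all $\cZ$-stable
C*-algebras.
\end{lemma}

\begin{proof}
If $A$ has no tracial state, then $A^{**}$ has no finite summand. A
$\mathrm{II}_1$ factor $A$ has a unique tracial state, so the finite summand of
$A^{**}$ is $A$ itself.

Let $N\neq0$ be the type $\mathrm{II}_1$ summand of $(A\otimes\cZ)^{**}$. It is
generated by commuting images of $A$ and $\cZ$. Since $\cZ$ is nuclear, simple,
infinite-dimensional and has a unique trace, its image generates a copy of the
hyperfinite $\mathrm{II}_1$ factor. Write this factor as an infinite tensor
product of copies of $M_n$. Let $E_k(x)=\sum_jp_j^kxp_j^k$, where the $p_j^k$
are the diagonal matrix units of the $k$-th copy. For $x$ in a weak* dense
$*$-subalgebra of $N$ we have $E_k(x)=x$ for all large $k$. The maps $E_k$ are
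contractive for the operator norm and for the $2$-norm of every normal trace.
Hence $E_k(x)\to x$ weak* for all $x\in N$.
\end{proof}

\section{Noninjective targets}\label{S.converse}

Here we prove Theorem~\ref{T.4}. We begin with the two results needed from
\cite{Roy}. Let $\Lambda$ be the free group on countably infinitely many
generators.

\begin{proposition}[{\cite[Proposition 3.4]{Roy}}]\label{P.ME}
Let $N$ be a noninjective von Neumann algebra. There is a Bernoulli action of
$\Lambda$ on $D=L^\infty(X)$, with standard nonatomic base, for which the
following holds. Let $Q=D\rtimes\Lambda$, with canonical unitaries $v_h$, and
let $B=Q\vt N$. There are a nonzero projection $p\in N$ and unitaries $a_h$ in
the algebraic tensor product $D\odot pNp$ such that, with $e=1\otimes p$:
\begin{enumerate}
\item the unitaries $\theta_h=(v_h\otimes1)a_h$ define a normal unital embedding
of $L(\Lambda)$ into $eBe$ whose image is the range of a conditional
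expectation;
\item the left action of $L(\Lambda)$ and the right action of $Q$ on $eL^2(B)$
extend to a normal representation of $L(\Lambda)\vt Q^{\mathrm{op}}$. \qed
\end{enumerate}
\end{proposition}

The next statement combines Proposition 3.2, Corollary 3.3 and Lemma 3.5 of
\cite{Roy}. The unitaries $W_n$ are those defined in the proof of that lemma.

\begin{proposition}\label{P.quasi}
There are $\delta_0>0$ and maps $f_n\colon\Lambda\to U(\ell_2)$ such that
$\Delta_n=\sup_{g,h}\|f_n(gh)-f_n(g)f_n(h)\|\to0$ and the following hold.
\begin{enumerate}
\item If a unitary representation $S$ of $\Lambda$ weakly contains the trivial
one, then $\sup_h\|\Pi_h-S_h\otimes f_n(h)\|\ge\delta_0$ for every $n$ and every
unitary representation $\Pi$.
\item Let $R$ be a unitary representation of $\Lambda$ on $\cH$ that normalizes
a von Neumann algebra $D$. Let $E_j\in D'$, for $j\in\Lambda$, be orthogonal
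projections with sum $1$ and $R_hE_jR_h^*=E_{jh^{-1}}$. Let $\pi$ be a normal
unital representation of a von Neumann algebra $N$ that commutes with $D$ and
$R$. Put $W_n=\sum_jE_j\otimes f_n(j)$. Then there are linear maps
$T_n\colon N\to((D\cup R(\Lambda))\otimes1)'$ such that
$\eta_n=\|T_n-W_n(\pi(\cdot)\otimes1)W_n^*\|_{\cb}\to0$. \qed
\end{enumerate}
\end{proposition}

\begin{theorem}\label{T.converse}
If $M$ is not injective, then some unital C*-algebra without tracial states is
not Ulam stable with respect to $M\vt B(K)$ for some Hilbert space $K$. If $M$
has separable predual, one can take $K=\ell_2$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{P.ME} to $N=M^{\mathrm{op}}$. The representations $R$ and
$S$ below are those of \cite[\S3.4]{Roy}.

Let $\cH$ be an infinite multiple of $L^2(B)e$. Let $D$ and $N$ act on it by
left multiplication, and denote the action of $N$ by $\pi$. Put
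\[
R_h\xi=(v_h\otimes1)\xi\theta_h^*,\qquad b_h=a_h+1\otimes(1-p)\in D\odot N.
\]
Then $R$ normalizes $D$, and $\pi$ commutes with $D$ and $R$. By
Proposition~\ref{P.ME}(2), after taking adjoints, the left action of $Q$ and the
right action of $L(\Lambda)$ give a normal representation of the factor
$Q\vt L(\Lambda)^{\mathrm{op}}$ on $\cH$. If the multiplicity is large enough,
this representation is a multiple of $L^2(Q)\otimes\ell_2(\Lambda)$. Countable
multiplicity suffices when $M$ has separable predual. The coordinate projections
$E_j$ of $\ell_2(\Lambda)$ satisfy the hypotheses of
Proposition~\ref{P.quasi}(2).

The unitaries $(v_h\otimes1)b_h=\theta_h+v_h\otimes(1-p)$ form a representation
of $\Lambda$. Therefore
\begin{equation}\label{eq.cocycle}
(v_h^*\otimes1)b_g(v_h\otimes1)\,b_h=b_{gh}\quad\text{in }D\odot N,
\end{equation}
and $S_h=R_hb_h$ is a representation on $\cH$. On $eL^2(B)e$ it acts by
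$\xi\mapsto\theta_h\xi\theta_h^*$. The trace of $L(\Lambda)$, composed with the
conditional expectation, is a state on $eBe$ invariant under conjugation by the
$\theta_h$. Day's convexity argument gives normal states that are almost
invariant in norm. By the Powers--St\o rmer inequality their square roots are
almost invariant vectors. So $S$ weakly contains the trivial representation.

Let $A=C^*(D,R(\Lambda))\otimes\mathcal O_2$, with
$\mathcal O_2\subseteq B(\ell_2)$ unitally. This algebra is unital and has no
tracial state. Let it act on the first and third factors of
$\cH\otimes\ell_2\otimes\ell_2$, and put
\[
\sigma_n(a)=(W_n\otimes1)^*a(W_n\otimes1),\qquad
\cM=(\pi(N)\otimes1\otimes1)'.
\]
Each $a\in A$ commutes with $T_n(N)\otimes1$. Hence the map
$x\mapsto[\sigma_n(a),\pi(x)\otimes1\otimes1]$ has completely bounded norm at
most $2\eta_n\|a\|$. By (F3), $\dist(\sigma_n(a),\cM)\le\eta_n\|a\|$. So we can
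choose $\varphi_n(a)\in\cM$ with $\|\varphi_n(a)\|\le\|a\|$ and
$\|\varphi_n(a)-\sigma_n(a)\|\le2\eta_n\|a\|$. Then $\varphi_n$ is an
$O(\eta_n)$-$*$-homomorphism.

Suppose that there are $*$-homomorphisms $\psi_n\colon A\to\cM$ with
$\|\psi_n-\varphi_n\|\to0$. They are eventually unital. Since $W_n$ commutes
with $D$, we have $\sigma_n(d)=d\in\cM$ for $d\in D$. Average $\psi_n(u)u^*$
against an invariant mean on the abelian group $U(D)$. The polar part of the
average is a unitary in $\cM$ that tends to $1$ and intertwines $\psi_n|_D$ with
the identity. So we may assume that $\psi_n(d)=d$ for $d\in D$.

Now $\psi_n(R_h)$ commutes with the action of $N$ and acts on $D$ as $v_h$ does.
By \eqref{eq.cocycle}, $\Pi_h=\psi_n(R_h)b_h$ is a unitary representation of
$\Lambda$. On the other hand,
\[
W_n^*(R_h\otimes1)W_n=(R_h\otimes1)\sum_jE_j\otimes f_n(jh^{-1})^*f_n(j)
\]
is within $\Delta_n$ of $R_h\otimes f_n(h)$. Hence
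$\sup_h\|\Pi_h-S_h\otimes f_n(h)\otimes1\|\to0$. This contradicts
Proposition~\ref{P.quasi}(1), applied to $S\otimes1$.

Finally, every normal representation of $M^{\mathrm{op}}$ is contained in a
multiple of the standard one. So $\cM$ is a corner $r(M\vt B(K))r$, where
$K=\ell_2$ if $\cH$ is separable. A $*$-homomorphism into $M\vt B(K)$ that is
close to $\varphi_n$ sends $1$ to a projection close to $r$. After conjugation
by a unitary close to $1$, it takes values in $\cM$. Thus $A$ is not Ulam stable
with respect to $M\vt B(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.4}]
Theorem~\ref{T.main} shows that (1) implies (2), Lemma~\ref{L.examples} that (2)
implies (3), and Theorem~\ref{T.converse} that (3) implies (1). If $M$ is
properly infinite, then $M\cong M\vt B(\ell_2)$, which gives the last assertion.
\end{proof}

\section{Applications to rigidity properties}\label{S.rigidity}

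An $\varepsilon$-$*$-homomorphism $\varphi\colon A\to B$ is an
\emph{$\varepsilon$-isomorphism} if $\|\varphi(a)\|\ge\|a\|-\varepsilon$ for
$a\in A_1$ and every element of $B_1$ is within $\varepsilon$ of $\varphi(A_1)$.
Let $d$ be the Kadison--Kastler distance, that is, the Hausdorff distance
between unit balls. For the class $\sfG$, Theorem~\ref{T.main} reduces the study
of $\varepsilon$-isomorphisms to that of close subalgebras of $B(H)$.

\begin{corollary}\label{C.KK}
Let $A\in\sfG$, let $B\subseteq B(H)$ be a C*-algebra, and let
$\varphi\colon A\to B$ be an $\varepsilon$-isomorphism with $\varepsilon$
sufficiently small. Then there is a faithful representation
$\psi\colon A\to B(H)$ with $\psi\approx\varphi$ and
$d(\psi(A),B)=O(\varepsilon)$.
\end{corollary}

\begin{proof}
Take $\psi$ from Theorem~\ref{T.main}. It annihilates no element of norm one, so
it is isometric. The bound on $d$ follows from $\psi\approx\varphi$.
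\end{proof}

The main theorem of \cite{OAKK} states that for every $\delta>0$ there is
$\gamma>0$ such that any two unital von Neumann algebras on the same Hilbert
space at distance less than $\gamma$ are conjugate by a unitary $u$ with
$\|u-1\|<\delta$.

\begin{corollary}\label{C.iso}
For every $\delta>0$ there is $\varepsilon>0$ with the following property. Let
$A$ be a properly infinite von Neumann algebra or a $\mathrm{II}_1$ factor with
property $\Gamma$. Then every $\varepsilon$-isomorphism from $A$ to a von
Neumann algebra $B$ is within $\delta$ of a $*$-isomorphism from $A$ onto $B$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L.examples}, $A\in\sfG$. Represent $B$ as a von Neumann algebra on
$H$ and take $\psi$ from Corollary~\ref{C.KK}. Since $1$ is close to $\psi(A)$,
we have $\psi(1)=1$. By the Kaplansky density theorem, every contraction in
$\psi(A)''$ is within $O(\varepsilon)$ of $B_1$, and hence of $\psi(A)$. Riesz's
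lemma gives $\psi(A)''=\psi(A)$. For small $\varepsilon$, the quoted theorem
provides a unitary $u$ with $u\psi(A)u^*=B$ and $\|u-1\|<\delta/4$. The map
$u\psi(\cdot)u^*$ is as required.
\end{proof}

\section{Open problems}\label{S.open}

\begin{question}\label{Q.all}
Is the class of all C*-algebras Ulam stable with respect to injective von
Neumann algebras? Is $C^*_r(\mathbb F_2)$ Ulam stable with respect to
$B(\ell_2)$?
\end{question}

By the commutator estimate of \cite[Theorem 1.2]{OAsim} and (F3),
Lemma~\ref{L.commutator} holds for every von Neumann algebra with some absolute
constant. So the only step missing from a positive answer is
Proposition~\ref{P.cp} for algebras of type $\mathrm{II}_1$ without property
$\Gamma$.

\begin{question}
Does Question~\ref{Q.all} have a positive answer for linear
$\varepsilon$-$*$-homomorphisms?
\end{question}

\begin{question}
Which $\mathrm{II}_1$ factors $M$ have the property that $\sfG$ is Ulam stable
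with respect to $M$ itself, without amplification?
\end{question}

\end{document}
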